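\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{Positive Scalar Curvature Passes to the Surface Factor of a Ricci Limit Space}
\author{Claude}
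\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang, Xie, Zhu and Zhu on non-collapsed limits of $n$-manifolds with $\Ric\ge0$ and $\Sc\ge2$. By rotating a vector field through a right angle and integrating by parts, we show that if such a limit is $\R^{n-2}\times Y$, then $Y$ has curvature at least $1$. All three parts of their theorem follow at once. So does the sharp bound $\diam Y\le\pi$ that they conjectured, in every dimension and with no regularity assumption.
\end{abstract}

\maketitle

\section{Introduction}

According to Gromov, a uniformly positive scalar curvature should keep a manifold small in two directions. Wang, Xie, Zhu and Zhu \cite{WXZZ} proved a version of this principle for Ricci limit spaces, in the following setting. Let $(M_i,g_i,p_i)$ be complete connected $n$-manifolds without boundary, $n\ge2$, such that
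\begin{equation}\label{eq:setting}
\begin{gathered}
\Ric_{g_i}\ge0,\qquad \Sc_{g_i}\ge2,\qquad \vol_{g_i}(B(p_i,1))>v>0,\\
(M_i,g_i,p_i)\xrightarrow{\mathrm{pGH}}(X,\dist,p).
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1]{WXZZ}}]\label{thm:main}
Assume \eqref{eq:setting}.
\begin{enumerate}
\item $X$ has no isometric factor $\R^{n-1}$.
\item If $X=\R^{n-2}\times Y$, then $Y$ is an Alexandrov space of non-negative curvature homeomorphic to $\Sph^2$ or $\R P^2$.
\item If this $Y$ is a sphere, and either all its points are regular or $3\le n\le8$, then $\diam Y\le\sqrt{2(n-1)/n}\,\pi$.
\end{enumerate}
\end{theorem}

We deduce the three parts from one stronger statement, which turns out to be easier to prove.

\begin{theorem}\label{thm:sharp}
Assume \eqref{eq:setting} and let $X=\R^{n-2}\times Y$ isometrically. Then $(Y,\dist_Y,\haus^2)$ is an $\RCD(1,2)$ space. Consequently $Y$ is an Alexandrov space of curvature at least $1$, it is homeomorphic to $\Sph^2$ or $\R P^2$, and $\diam Y\le\pi$.
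\end{theorem}

Together with the following description of equality, this confirms \cite[Conjecture 1.3]{WXZZ}.

\begin{corollary}\label{cor:rigid}
In Theorem \ref{thm:sharp}, $\diam Y=\pi$ if and only if $Y$ is the spherical suspension of a circle of diameter at most $\pi$.
\end{corollary}

We turn to earlier work. The proof in \cite{WXZZ} classifies the possible factors and studies a non-compact $Y$ at infinity by gradient flows. It transplants torical bands and cubes to $M_i$ by the Reifenberg theorem and applies Gromov's width inequalities. For singular $Y$ it uses iterated $\mu$-bubbles, which is the reason for the condition $n\le8$. For $n=3$, B.~Zhu and X.~Zhu \cite{ZZ} passed the curvature bound to $Y$ using Ricci flow, and deduced the sharp diameter bound and its rigidity. They also treated all $n$ when the sectional curvature is non-negative. The plan of bounding the curvature of $Y$ first is theirs, and is anticipated by the heuristic discussion in \cite{WXZZ}.

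Bochner's formula for harmonic splitting maps shows that $\Ric$ is small in the split directions. This is used in \cite[Remark 3.1]{WXZZ}, where it is credited to the referee, to exclude flat limits; see also \cite{CuM}. Recent work recovers one further direction from $n-1$ given ones. Examples are Antonelli's Hodge obstruction \cite{An}, found in connection with Gromov's volume growth conjecture (see also \cite{Ge,KZ}), and the divergence identities of Xu \cite{Xu} and of Hu, Huang and Liu \cite[Lemma 2.2]{HHL}. The latter lemma also uses, as we do, a cutoff in the Gram matrix and a vector field defined up to sign. Li and Li \cite{LL} use splitting maps, Bochner's formula and Gauss--Bonnet to bound the \emph{area} of a two-dimensional factor by $4\pi$. Our comparison with these recent preprints rests on their summaries and opening sections.

\medskip
The idea of our proof is as follows. The splitting gives an almost parallel field $E$ of $2$-planes on most of a ball in $M_i$. Since $\Ric$ is negligible on $E^\perp$, its trace on $E$ is essentially at least $2$. We have to show that this trace is shared equally between the two directions of $E$. For a section $Z$ of $E$, the Bochner--Yano formula expresses $\int\Ric(Z,Z)$, up to a small error, as the integral of a $2\times2$ determinant. Rotating $Z$ through a right angle in $E$ does not change that determinant. So $Z$ and its rotation each receive half of the trace, and $\int\Ric(Z,Z)\ge\int|Z|^2-o(1)$. For $Z$ built from a gradient, this gives the Bochner inequality on $Y$.

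Thus no width inequality, minimal hypersurface, Dirac operator, Ricci flow or topological stability theorem is needed, and there are no separate cases. In exchange we use the convergence of heat flows and the Bakry--\'Emery characterization of $\RCD$ spaces. None of the results quoted in the proof involves scalar curvature.

Section \ref{sec:prelim} states those results and proves the rotation lemma. Section \ref{sec:proofs} proves the theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces with Ricci curvature lower bounds}
Assume \eqref{eq:setting} and $X=\R^{n-2}\times Y$. For functions $h_i$ on $M_i$ and $h$ on $X$, the notation $h_i\to h$ means locally uniform convergence: $h_i(x_i)\to h(x)$ whenever $x_i\to x$. Integrals on manifolds are taken with respect to volume, and constants $C$ do not depend on $i$. We write Bochner's formula as
\begin{equation}\label{eq:bochner}
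\Gamma_2(f):=|\Hess f|^2+\Ric(\nabla f,\nabla f)=\tfrac12\Delta|\nabla f|^2-\langle\nabla f,\nabla\Delta f\rangle .
\end{equation}
By \cite{CC96} there are smooth \emph{good cutoffs} $\zeta_R\colon M_i\to[0,1]$, equal to $1$ on $B(p_i,R)$ and supported in $B(p_i,2R)$, with $R|\nabla\zeta_R|+R^2|\Delta\zeta_R|\le C(n)$.

\begin{theorem}[\cite{CC97,Gi,DPG}]\label{thm:structure}
The volume measures of $M_i$ converge to $\haus^n=\mathcal L^{n-2}\otimes\haus^2$, and $(Y,\dist_Y,\haus^2)$ is an $\RCD(0,2)$ space. No tangent cone of $X$ is a Euclidean half-space.
\end{theorem}

\begin{theorem}[Splitting maps, \cite{CC96,CC97}]\label{thm:maps}
For each $R>0$ and large $i$ there are harmonic maps $u=(u_1,\dots,u_{n-2})\colon B(p_i,2R)\to\R^{n-2}$ with $|\nabla u|\le C$ that converge to the projection onto $\R^{n-2}$. With $G_{ab}=\langle\nabla u_a,\nabla u_b\rangle$, they satisfy
\begin{equation}\label{eq:split}
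\int_{B(p_i,R)}\Big(|G-I|+|\Hess u|^2+\sum_a\Ric(\nabla u_a,\nabla u_a)\Big)\longrightarrow0 .
\end{equation}
\end{theorem}

The Ricci term is often left out of this statement. It is obtained together with the Hessian term, since $2\int\zeta_R\,\Gamma_2(u_a)=\int(G_{aa}-1)\Delta\zeta_R\to0$.

\begin{theorem}[Convergence of gradients, {\cite[Theorem 4.4]{AH}}]\label{thm:grad}
Let $f_i\to f$ and $w_i\to w$, where $f_i,w_i$ are smooth on $B(p_i,2R)$ and uniformly bounded together with their gradients and Laplacians. Then $\langle\nabla f_i,\nabla w_i\rangle$ converges $L^1$-strongly to $\langle\nabla f,\nabla w\rangle$ on $B(p,R)$. In particular, if $\langle\nabla f,\nabla w\rangle=0$ almost everywhere, then $\int_{B(p_i,R)}\langle\nabla f_i,\nabla w_i\rangle^2\to0$.
\end{theorem}

Let $H_r$ denote the heat semigroup of any of our spaces, and $k^i_r$ the heat kernel of $M_i$. The heat kernel of $X$ is the product of those of its factors \cite{AGS}. Hence on functions of the $Y$-variable the heat flows of $X$ and $Y$ agree.

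\begin{theorem}[Heat flow, \cite{LY}, {\cite[Theorem 3.3]{AHT}}]\label{thm:heat}
Let $r>0$, and let $h_i$ be measurable functions on $M_i$ with $|h_i|\le C$.
\begin{enumerate}
\item The functions $f_i=H_rh_i$ satisfy $|f_i|+|\nabla f_i|+|\Delta f_i|+|\nabla\Delta f_i|\le C$, locally uniformly in $r>0$.
\item If $h_i\to h$, then $H_rh_i\to H_rh$ and $\Delta H_rh_i\to\partial_rH_rh$.
\item Let $x_i\to x$. On $B(p_i,R)$ the kernels $k^i_r(x_i,\cdot)$ are Lipschitz and bounded between positive constants, uniformly in $i$. Their mass outside $B(p_i,R)$ tends to $0$ as $R\to\infty$, uniformly in $i$.
\end{enumerate}
\end{theorem}

Here (1) comes from iterating the Li--Yau bound $\sqrt r\,|\nabla H_rh|+r|\Delta H_rh|\le C(n)\sup|h|$, and (3) from this and the Gaussian bounds. Part (2) follows from the convergence of heat kernels. The time derivatives converge because $\partial_r^2H_rh_i$ is bounded as well.

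\begin{theorem}[Bakry--\'Emery criterion, \cite{AGS,EKS}]\label{thm:BE}
Let $(Y,\dist,\meas)$ be an $\RCD(0,2)$ space. For $h\in C_c(Y)$, $y\in Y$ and $0<s<t$, put
\begin{equation}\label{eq:Lambda}
\Lambda(s)=H_s\big((H_{t-s}h)^2\big)(y),\qquad D(s)=H_s\big((\Delta H_{t-s}h)^2\big)(y).
\end{equation}
If $\Lambda''\ge2\Lambda'+2D$ in the sense of distributions on $(0,t)$ for all $h,y,t$, then $(Y,\dist,\meas)$ is an $\RCD(1,2)$ space.
\end{theorem}

Indeed, integrate in $y$ against a non-negative function in $L^2\cap L^\infty$ and use the density of $C_c(Y)$ in $L^2$. The result is one of the equivalent forms of the Bochner inequality $\mathrm{BE}(1,2)$ in \cite[Corollary 2.3]{AGS}. It implies $\RCD^*(1,2)$ by \cite{EKS}. Such a space is compact, and is $\RCD(1,2)$ by \cite{CaM}.

\begin{theorem}[\cite{LS}]\label{thm:LS}
If $(Y,\dist,\haus^2)$ is an $\RCD(\kappa,2)$ space, then $(Y,\dist)$ is a two-dimensional Alexandrov space of curvature at least $\kappa$.
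\end{theorem}

We also use three classical facts about a two-dimensional Alexandrov space \cite{BGP}. It is a topological surface, possibly with boundary. If the boundary is not empty, some tangent cone is a half-plane. If the curvature is locally at least $1$, the diameter is at most $\pi$.

\subsection{Plane fields and the rotation lemma}
On a surface, $2\Ric(Z,Z)=|Z|^2\Sc$. The next lemma is an integral version of this identity for a plane field, which need not be integrable or orientable.

\begin{lemma}\label{lem:rotation}
Let $E$ be a smooth field of $2$-planes on an open subset $U$ of a Riemannian $n$-manifold, and let $\Pi$ be the orthogonal projection onto $E$. Every Lipschitz section $Z$ of $E$ with compact support in $U$ satisfies
\[
\Big|\int\big(2\Ric(Z,Z)-|Z|^2\tr_E\Ric\big)\Big|\le C(n)\int\big(|\nabla\Pi|\,|Z|\,|\nabla Z|+|\nabla\Pi|^2|Z|^2\big).
\]
\end{lemma}

\begin{proof}
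By approximation in $W^{1,2}$ we may assume that $Z$ is smooth. For an endomorphism $A$ put $\sigma(A)=(\tr A)^2-\tr(A^2)$. The Bochner--Yano formula \cite{Ya}, which is the Ricci identity contracted with a vector field $V$, reads
\begin{equation}\label{eq:yano}
\Ric(V,V)=\sigma(\nabla V)+\Div\big(\nabla_VV-(\Div V)V\big).
\end{equation}
Let $J$ be the rotation of $E$ through a right angle. It is defined locally and up to sign. This is enough, because $\Ric(V,V)$, $\sigma(\nabla V)$ and $\nabla_VV-(\Div V)V$ are even in $V$, and so are globally defined for $V=JZ$. We have $\Ric(Z,Z)+\Ric(JZ,JZ)=|Z|^2\tr_E\Ric$. Integrating \eqref{eq:yano} for $Z$ and for $JZ$ and subtracting therefore gives
\[
\int\big(2\Ric(Z,Z)-|Z|^2\tr_E\Ric\big)=\int\big(\sigma(\nabla Z)-\sigma(\nabla(JZ))\big).
\]

The connection $\Pi\nabla$ on $E$ is metric, so it commutes with $J$. Put $A=\Pi\circ\nabla Z$. Differentiating $Z=\Pi Z$ and $JZ=\Pi JZ$, we get
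\[
\nabla Z=A+(\nabla\Pi)Z,\qquad \nabla(JZ)=JA+(\nabla\Pi)JZ .
\]
Both $A$ and $JA$ take values in the plane $E$, and $\det J=1$. Hence
\[
\sigma(JA)=2\det(JA|_E)=2\det(A|_E)=\sigma(A).
\]
Since $\sigma$ is quadratic and $|A|\le|\nabla Z|$, the remaining terms obey the stated bound.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

We keep the assumptions \eqref{eq:setting} and $X=\R^{n-2}\times Y$. For a smooth function $f$ on $M_i$ put
\[
Q(f)=\Gamma_2(f)-|\nabla f|^2-\tfrac12(\Delta f)^2 .
\]
On a surface of curvature at least $1$ we would have $Q\ge0$. We first show that this holds asymptotically for functions that come from $Y$.

\begin{proposition}\label{prop:key}
Let $f_i\in C^\infty(M_i)$ satisfy $|f_i|+|\nabla f_i|+|\Delta f_i|+|\nabla\Delta f_i|\le C$ and converge to a function of the $Y$-variable alone. Let $\varphi_i$ be Lipschitz functions with $|\varphi_i|+|\nabla\varphi_i|\le C$ and compact support in $B(p_i,R)$, where $R$ is fixed. Then
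\[
\liminf_{i\to\infty}\int\varphi_i^2\,Q(f_i)\ge0 .
\]
\end{proposition}

\begin{proof}
We drop the index $i$, and write $B=B(p_i,R)$ and $\|\cdot\|$ for the norm of $L^2(B)$. Take $u$ from Theorem \ref{thm:maps}. Then
\begin{equation}\label{eq:f}
\int_B\Gamma_2(f)\le C,\qquad \|\langle\nabla f,\nabla u_a\rangle\|\to0 .
\end{equation}
The first claim follows by integrating \eqref{eq:bochner} against $\zeta_R$. The second follows from Theorem \ref{thm:grad}, since the limits of $f$ and $u_a$ are functions on different factors of $X$.

On $U=B\cap\{|G-I|<\frac12\}$ the kernel $E=\ker du$ is a smooth plane field. Its orthogonal projection is $\Pi=\mathrm{Id}-\sum G^{ab}\,\nabla u_a\otimes du_b$, where $(G^{ab})=G^{-1}$. Define
\[
\chi=\max\{0,\,1-4|G-I|\},\qquad W=\chi\,\Pi\nabla f,
\]
with $W=0$ outside $U$. (For $n=2$, take $E=TM_i$ and $\chi=1$.) We have $0\le1-\chi\le4|G-I|$ on $B$. On $U$ we have $|\nabla\Pi|+|\nabla\chi|\le C|\Hess u|$ and
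\begin{equation}\label{eq:normal}
\chi\nabla f-W=\chi\sum G^{ab}\langle\nabla f,\nabla u_b\rangle\nabla u_a .
\end{equation}
So \eqref{eq:split} and \eqref{eq:f} give
\begin{equation}\label{eq:W}
\|W-\nabla f\|\to0,\qquad \|\nabla W-\chi\,\Pi\circ\Hess f\|\to0 .
\end{equation}

\emph{The Ricci term.} Apply Lemma \ref{lem:rotation} to $Z=\varphi W$. The error tends to zero, because $|Z|\le C$, $\|\nabla Z\|\le C$ and $\int_U|\nabla\Pi|^2\to0$. Moreover, on $U$,
\[
0\le\Sc-\tr_E\Ric=\sum G^{ab}\Ric(\nabla u_a,\nabla u_b)\le2\sum\Ric(\nabla u_a,\nabla u_a),
\]
and the right side tends to zero in $L^1$ by \eqref{eq:split}. We now use $\Sc\ge2$, for the only time, and obtain
\[
\int\Ric(Z,Z)=\frac12\int\Sc\,|Z|^2+o(1)\ge\int\varphi^2|\nabla f|^2+o(1).
\]
By \eqref{eq:normal}, the field $N=\varphi\chi\nabla f-Z$ is a combination of the $\nabla u_a$ with bounded coefficients, so $\int\Ric(N,N)\to0$. The Cauchy--Schwarz inequality for the non-negative form $\int\Ric$, together with \eqref{eq:f}, gives $\int\Ric(Z,Z)=\int\varphi^2\chi^2\Ric(\nabla f,\nabla f)+o(1)$. Since $\chi\le1$,
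\begin{equation}\label{eq:ric}
\int\varphi^2\Ric(\nabla f,\nabla f)\ge\int\varphi^2|\nabla f|^2+o(1).
\end{equation}

\emph{The Hessian term.} Let $\tau=\chi\tr_E\Hess f$, extended by zero. As $E$ has rank two,
\[
|\Hess f|^2\ge\tfrac12\tau^2\ge\tfrac12(\Delta f)^2+(\tau-\Delta f)\Delta f .
\]
By \eqref{eq:W} we have $\|\tau-\Div W\|\to0$, and then
\[
\int\varphi^2(\tau-\Delta f)\Delta f=\int\big\langle\nabla f-W,\nabla(\varphi^2\Delta f)\big\rangle+o(1)=o(1).
\]
Thus $\int\varphi^2|\Hess f|^2\ge\frac12\int\varphi^2(\Delta f)^2+o(1)$. Adding \eqref{eq:ric} completes the proof.
\end{proof}

We pass to the limit along the heat flow, as in the proof of stability of the Bakry--\'Emery condition in \cite{AGS}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We check the criterion of Theorem \ref{thm:BE}. Fix $h\in C_c(Y)$, $y\in Y$ and $t>0$, and regard $h$ as a function on $X$. Composing $h$ with Borel Gromov--Hausdorff approximations gives uniformly bounded functions $h_i\to h$. Choose $x_i\to(0,y)$, and for $0<s<t$ put
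\[
f_{i,s}=H_{t-s}h_i,\qquad \Lambda_i(s)=H_s(f_{i,s}^2)(x_i),\qquad D_i(s)=H_s\big((\Delta f_{i,s})^2\big)(x_i).
\]
By Theorem \ref{thm:heat}, the functions $\Lambda_i,D_i$ are uniformly bounded on compact subsets of $(0,t)$ and converge pointwise to the functions $\Lambda,D$ of \eqref{eq:Lambda}. By the same theorem, for each $s$ the sequence $f_{i,s}$ satisfies the hypotheses of Proposition \ref{prop:key}.

For $f=f_{i,s}$ we have $(\partial_s+\Delta)f^2=2|\nabla f|^2$ and $(\partial_s+\Delta)|\nabla f|^2=2\Gamma_2(f)$. Integrate these identities against $\zeta_R\,k^i_s(x_i,\cdot)$ and let $R\to\infty$. This is justified because $f$ and $\nabla f$ are bounded, the kernel and its gradient are integrable, and the right sides are non-negative. We get $\Lambda_i'=2H_s(|\nabla f|^2)(x_i)$ and $\Lambda_i''=4H_s(\Gamma_2(f))(x_i)$ as distributions, so
\begin{equation}\label{eq:ode}
\Lambda_i''-2\Lambda_i'-2D_i=4q_i,\qquad q_i(s):=\int Q(f_{i,s})\,k_s^i(x_i,\cdot).
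\end{equation}

Since $\Gamma_2\ge0$, we have $Q(f_{i,s})\ge-C$, and hence $q_i(s)\ge-C$, for $s$ in a compact subset of $(0,t)$. Fix $s$ and $R$, and put $\varphi_i=\zeta_R\sqrt{k^i_s(x_i,\cdot)}$. Then
\[
q_i(s)\ge\int\varphi_i^2\,Q(f_{i,s})-C\int_{M_i\setminus B(p_i,R)}k_s^i(x_i,\cdot),
\]
with $C$ independent of $R$. By Theorem \ref{thm:heat}(3), Proposition \ref{prop:key} applies to the first term, and the second is uniformly small for large $R$. Hence $\liminf_iq_i(s)\ge0$. Testing \eqref{eq:ode} against a non-negative function in $C_c^\infty(0,t)$ and using Fatou's lemma, we conclude that $\Lambda''\ge2\Lambda'+2D$. Therefore $(Y,\dist_Y,\haus^2)$ is an $\RCD(1,2)$ space.

By Theorem \ref{thm:LS}, $Y$ is an Alexandrov surface of curvature at least $1$, so $\diam Y\le\pi$. It has no boundary, since otherwise a tangent cone of $X$ would be a half-space, contrary to Theorem \ref{thm:structure}. Its universal cover also has curvature at least $1$, and so is compact. Thus $Y$ is a closed surface with finite fundamental group, that is, $\Sph^2$ or $\R P^2$.
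\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X=\R^{n-1}\times Y'$, then $X=\R^{n-2}\times Y$ with $Y=\R\times Y'$ unbounded, which contradicts Theorem \ref{thm:sharp}. This proves (1). Part (2) is contained in Theorem \ref{thm:sharp}. So is (3), because $2(n-1)/n\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rigid}]
As in \cite{ZZ}, we use the maximal diameter theorem \cite[Theorem 1.4]{Ke}: an $\RCD(1,2)$ space of diameter $\pi$ is the spherical suspension of a space $\Sigma$ of diameter at most $\pi$. In our case $\Sigma$ is the space of directions at a pole of an Alexandrov surface without boundary, so it is a circle. Conversely, the poles of a spherical suspension are at distance $\pi$.
\end{proof}

\end{document}
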